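\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\FSA}{\Gamma_{\mathrm{FSA}}}
\DeclareMathOperator{\conv}{conv}

\title[Inequalities for volumes of Minkowski sums]{Half-open mixed decomposition and all linear inequalities for volumes of Minkowski sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given compact sets $A_1,\ldots,A_m\subset\R^d$, consider the vector of volumes of the partial sums $A_S=\sum_{i\in S}A_i$. Barthe and Madiman called the set of these vectors the Lyusternik region and raised the problem of describing it. We determine all the linear inequalities that it satisfies. Its closed convex hull is an explicit polyhedral cone, independent of $d$, which is strictly smaller than the fractionally superadditive cone as soon as $m\geq4$. More generally, we give a finite criterion for a linear inequality between the volumes of the sets $A_S$ and of their convex hulls to hold in $\R^d$. The same criterion applies to cardinalities of sumsets in $\Z^d$. We also show that no such description exists for the region itself: in every dimension it is not semialgebraic for $m\geq3$, and the validity of a polynomial inequality on it is undecidable for $m\geq12$.
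\end{abstract}

\maketitle

\section{Introduction}

The Brunn--Minkowski inequality $|A+B|^{1/d}\geq|A|^{1/d}+|B|^{1/d}$ is the only constraint on the volumes of two compact sets in $\R^d$ and of their sum~\cite{BM}. Much less is known about three or more sets. Let $A_1,\ldots,A_m$ be compact subsets of $\R^d$. Such sets are always assumed nonempty. We write $|\cdot|$ for volume and $\#$ for cardinality. For $S\subset[m]=\{1,\ldots,m\}$ we set
$$A_S=\sum_{i\in S}A_i,\qquad P_S=\conv A_S=\sum_{i\in S}\conv A_i,$$
with $A_\emptyset=\{0\}$. The \emph{Lyusternik region} $\Lambda_d(m)$ is the set of all functions $S\mapsto|A_S|$ obtained in this way. It is stable under multiplication by nonnegative numbers. F.~Barthe and M.~Madiman~\cite{BM} introduced it and asked for its description, a problem which amounts to finding all inequalities between volumes of partial sums.

A \emph{fractional partition} of $R\subset[m]$ is a family of weights $\gamma_S\geq0$, for $S\subset R$, such that $\sum_{S\ni i}\gamma_S=1$ for all $i\in R$. A nonnegative set function $v$ with $v(\emptyset)=0$ is \emph{fractionally superadditive} if $v(R)\geq\sum_S\gamma_Sv(S)$ for all such $R$ and $\gamma$. These functions form a cone $\FSA(m)$. In 2011, Bobkov, Madiman and Wang~\cite{BMW} conjectured that $S\mapsto|A_S|^{1/d}$ belongs to this cone. The conjecture was disproved for $d\geq12$ (see~\cite{FMMZ}) and then for $d\geq7$~\cite{FLZ}. Without the exponent, Barthe and Madiman proved that
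\begin{equation}\label{E:BM}
\Lambda_d(m)\subset\FSA(m)
\end{equation}
in all dimensions, and Meyer~\cite{Me} found the equality cases. For finite sets of integers, inequalities of this kind for $\#A_S-1$ go back to Gyarmati, Matolcsi and Ruzsa~\cite{GMR} and to Balister and Bollob\'as~\cite{BB}.

The inclusion \eqref{E:BM} is strict for $m\geq3$, but the proof of this fact in~\cite{BM} uses the Brunn--Minkowski inequality and its equality case. It does not tell whether volumes satisfy further \emph{linear} inequalities. We show that they do, and we find all of them.

\begin{thm}\label{T:matching}
Let $d\geq1$, and let $S_1,\ldots,S_p$ and $S'_1,\ldots,S'_q$ be nonempty subsets of $[m]$, with repetitions allowed. The inequality
$$|A_{S_1}|+\cdots+|A_{S_p}|\leq|A_{S'_1}|+\cdots+|A_{S'_q}|$$
holds for all compact sets $A_1,\ldots,A_m\subset\R^d$ if and only if, for each $i\in[m]$, there is an injective map $\varphi_i:\{k: i\in S_k\}\to[q]$ such that $S_k\subset S'_{\varphi_i(k)}$ whenever $i\in S_k$.
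\end{thm}

For instance, any four compact sets satisfy
\begin{equation}\label{E:path}
|A_1+A_2|+|A_2+A_3|+|A_3+A_4|\leq|A_1+A_2+A_3|+|A_2+A_3+A_4|,
\end{equation}
and we shall see that this does not follow from \eqref{E:BM}.

A family $\calW$ of subsets of $[m]$ is an \emph{up-set} if $S\in\calW$ and $S\subset S'$ imply $S'\in\calW$. If $\calW$ is a nonempty up-set whose members have a common element, its indicator function $\ind_\calW$ is called a \emph{veto game}. Let $\Pi(m)$ be the convex cone generated by the veto games.

\begin{thm}\label{T:hull}
For all $d,m\geq1$, the closed convex hull of $\Lambda_d(m)$ is $\Pi(m)$. It coincides with $\FSA(m)$ if and only if $m\leq3$.
\end{thm}

Both theorems follow from a criterion which also takes the convex hulls into account. Here the dimension does play a role. A \emph{veto pair} $(T,\calW)$ consists of a nonempty set $T\subset[m]$ and an up-set $\calW$, possibly empty, all of whose members contain $T$.

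\begin{thm}\label{T:main}
Let $d\geq1$, and let $\alpha_S,\beta_S$ be real numbers indexed by the nonempty subsets $S$ of $[m]$. The following statements are equivalent.
\begin{enumerate}
\item For all compact sets $A_1,\ldots,A_m\subset\R^d$,
$$\sum_S\alpha_S|A_S|+\sum_S\beta_S|P_S|\geq0.$$
\item For all finite nonempty sets $A_1,\ldots,A_m\subset\Z^d$,
$$\sum_S\alpha_S\big(\#A_S-1\big)+\sum_S\beta_S\big(\#(P_S\cap\Z^d)-1\big)\geq0.$$
\item For every veto pair $(T,\calW)$ with $\#T\leq d$,
$$\sum_{S\in\calW}\alpha_S+\sum_{S\supset T}\beta_S\geq0.$$
\end{enumerate}
\end{thm}

In particular, Theorem~\ref{T:matching} remains true for finite sets of integers if $|A_S|$ is replaced with $\#A_S-1$. It therefore completes the list of linear sumset inequalities begun in~\cite{GMR,BB}. Theorem~\ref{T:main} also reduces some questions of~\cite{FMMZ,FMZ} to short verifications, see Section~\ref{S:linear}.

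To prove that (3) is sufficient, we cut convex approximations of all the sets $P_S$ into translates of the same half-open cells. Mixed subdivisions are classical, see~\cite{HS}. The comparison of the cells of different partial sums through translations by vertices is taken from Bihan's irrational mixed decomposition~\cite{Bi}. Half-open decompositions were used for related counting problems in~\cite{BS,JS}. To prove that (3) is necessary, we approximate each veto pair by sums of arithmetic progressions.

One could hope to go further and describe $\Lambda_d(m)$ itself by finitely many polynomial conditions, as in the case of two sets. Our last result shows that this is impossible, even on the real line.

\begin{thm}\label{T:poly}
Let $d\geq1$.
\begin{enumerate}
\item The set $\Lambda_d(m)$ is semialgebraic if and only if $m\leq2$. Its closure is not semialgebraic for $m\geq4$.
\item For each $m\geq12$, no algorithm decides whether a given homogeneous polynomial with integer coefficients is nonnegative on $\Lambda_d(m)$.
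\end{enumerate}
\end{thm}

We do not know the smallest $m$ for which (2) holds.

The paper is organized as follows. Section~\ref{S:games} collects facts about veto games. Section~\ref{S:slabs} revisits the classical proof of superadditivity. The half-open mixed decomposition is constructed in Section~\ref{S:mixed}. Section~\ref{S:linear} contains the proofs of Theorems~\ref{T:matching}--\ref{T:main} and some applications. Polynomial inequalities are the subject of the last section.

\section{Veto games and allocation schemes}\label{S:games}

The cone $\Pi(m)$ comes from cooperative game theory, where it was studied by Sprumont~\cite{Sp} and by Norde and Reijnierse~\cite{NR}. Lemma~\ref{L:pmas} and Proposition~\ref{P:FSA} below are essentially contained in~\cite{Sp}. We include their short proofs.

A \emph{population monotonic allocation scheme} for a set function $v$ is a family of numbers $w_i(S)\geq0$, for $i\in S\subset[m]$, such that
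$$\sum_{i\in S}w_i(S)=v(S),\qquad w_i(S)\leq w_i(S')\quad\text{for } i\in S\subset S'.$$

\begin{lemma}\label{L:pmas}
A set function belongs to $\Pi(m)$ if and only if it has a population monotonic allocation scheme.
\end{lemma}

\begin{proof}
If $i$ lies in all members of the up-set $\calW$, then $w_i=\ind_\calW$ and $w_j=0$ for $j\neq i$ define a scheme for $\ind_\calW$. Schemes can be added and scaled. Conversely, given a scheme, set $w_i(S)=0$ for $i\notin S$. For $t>0$ the family $\{S:w_i(S)\geq t\}$ is an up-set whose members contain $i$. Thus $w_i=\int_0^\infty\ind_{\{w_i\geq t\}}\,dt$ lies in $\Pi(m)$, and so does $v=\sum_iw_i$.
\end{proof}

\begin{lemma}\label{L:Hall}
The inequality $\sum_kv(S_k)\leq\sum_lv(S'_l)$ holds for all $v\in\Pi(m)$ if and only if the maps $\varphi_i$ of Theorem~\ref{T:matching} exist.
\end{lemma}

\begin{proof}
If the maps exist and $i$ lies in all members of an up-set $\calW$, then $\varphi_i$ injects $\{k:S_k\in\calW\}$ into $\{l:S'_l\in\calW\}$. This is the inequality for $\ind_\calW$.

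Conversely, fix $i$ and a nonempty set $K\subset\{k:i\in S_k\}$. Apply the inequality to the up-set generated by the sets $S_k$ with $k\in K$. We find that there are at least $\#K$ indices $l$ such that $S'_l$ contains one of these sets. Hall's marriage theorem provides $\varphi_i$.
\end{proof}

\begin{prop}\label{P:FSA}
We have $\Pi(m)\subset\FSA(m)$, with equality if and only if $m\leq3$.
\end{prop}

\begin{proof}
If $v$ has a scheme $w$ and $\gamma$ is a fractional partition of $R$, then
$$\sum_S\gamma_Sv(S)=\sum_{i\in R}\sum_{S\ni i}\gamma_Sw_i(S)\leq\sum_{i\in R}w_i(R)=v(R).$$
This proves the inclusion.

For $m\geq4$, consider the glove game
$$v(S)=\min\big(\#(S\cap\{1,3\}),\,\#(S\cap\{2,4\})\big).$$
It is a minimum of additive functions, hence fractionally superadditive. The inequality corresponding to \eqref{E:path} holds on $\Pi(m)$ by Lemma~\ref{L:Hall}, but for $v$ it reads $3\leq2$. Thus $v\notin\Pi(m)$.

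Now let $m\leq3$ and $v\in\FSA(m)$. Subtracting the additive function $S\mapsto\sum_{i\in S}v(\{i\})$, which lies in $\Pi(m)$, we may assume that $v$ vanishes on singletons. This settles the case $m\leq2$.

For $m=3$, call the three pairs $E,F,G$, and let $a\geq b\geq c$ be the respective values of $v$. Then $v([3])\geq\max(a,(a+b+c)/2)$. Let $g_E$ be the veto game generated by $E$, let $g_{EF}$ be the one generated by $E$ and $F$, and so on. Consider
$$
\begin{array}{ll}
b\,g_{EF}+c\,g_{EG}+(a-b-c)\,g_E&\text{if } a\geq b+c,\\[3pt]
\frac{a+b-c}{2}\,g_{EF}+\frac{a+c-b}{2}\,g_{EG}+\frac{b+c-a}{2}\,g_{FG}&\text{otherwise.}
\end{array}
$$
This function agrees with $v$ on the proper subsets, and it takes the value $\max(a,(a+b+c)/2)$ on $[3]$. Hence $v$ is obtained from it by adding a nonnegative multiple of the veto game $\ind_{\{[3]\}}$.
\end{proof}

\section{Classical superadditivity}\label{S:slabs}

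The proofs in~\cite{GMR,BB,BM} cut a sum into slabs and translate these slabs by extreme points of the summands. If the cuts are made in one fixed order for all partial sums at once, this argument already produces an allocation scheme. We present it first, since it is a simple model for the next section.

\begin{prop}\label{P:slabs}
We have $\Lambda_d(m)\subset\Pi(m)$.
\end{prop}

\begin{proof}
After translations, the first coordinate $x_1$ attains its minimum on each $A_i$ at $0\in A_i$. Let $\ell_i$ be its maximum on $A_i$, attained at $a_i\in A_i$. For $i\in S$, put
$$X_i(S)=A_S\cap\Big\{\sum_{j\in S,\,j<i}\ell_j<x_1\leq\sum_{j\in S,\,j\leq i}\ell_j\Big\}.$$
These sets partition $A_S$ up to a subset of the hyperplane $x_1=0$. Let $j\notin S$. If $j>i$, then $X_i(S)\subset X_i(S\cup\{j\})$. If $j<i$, then $X_i(S)+a_j\subset X_i(S\cup\{j\})$. Therefore $w_i(S)=|X_i(S)|$ is a population monotonic allocation scheme, and Lemma~\ref{L:pmas} applies.
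\end{proof}

Slabs are not sufficient for the convex hulls when $d\geq2$. A slab of $P_S$ usually grows when a summand is added, so that we only obtain an inclusion. We need pieces which are exactly translated.

\section{Half-open mixed decomposition}\label{S:mixed}

Let $V_1,\ldots,V_m$ be finite nonempty subsets of $\R^d$. Write $Q_i=\conv V_i$ and $Q_S=\sum_{i\in S}Q_i$, with $Q_\emptyset=\{0\}$. We make no assumption on the dimensions of these polytopes.

Choose real \emph{heights} $\omega_i(v)$ for $i\in[m]$ and $v\in V_i$. Consider the convex piecewise affine functions
$$f_i(u)=\max_{v\in V_i}\big(\langle u,v\rangle-\omega_i(v)\big),\qquad f_S=\sum_{i\in S}f_i.$$
Let $F_i(u)\subset V_i$ be the set where the maximum is attained. The \emph{type} of a point $u\in\R^d$ is
$$T(u)=\{i\in[m]:\#F_i(u)\geq2\}.$$
For $j\notin T(u)$, we denote by $v_j(u)$ the only element of $F_j(u)$.

For $x\in\R^d$, put $g_{S,x}=f_S-\langle\cdot,x\rangle$. A point $u$ minimizes $g_{S,x}$ if and only if $x$ belongs to the subdifferential
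$$\partial f_S(u)=\sum_{i\in S}\conv F_i(u)\subset Q_S.$$
The polytopes $\partial f_S(u)$ are the cells of the mixed subdivision of $Q_S$ defined by the heights. If $x\in Q_S$, then $g_{S,x}$ is bounded from below. Being convex and piecewise affine, it attains its minimum on a nonempty closed convex set. This set has a unique point of smallest Euclidean norm. We define
$$C_S(u)=\{x\in\R^d: u\text{ is the minimizer of }g_{S,x}\text{ of smallest norm}\}.$$
As $u$ ranges over $\R^d$, the nonempty sets $C_S(u)$ form a partition of $Q_S$.

\begin{lemma}\label{L:translate}
If $T(u)\subset S$, then
$$C_S(u)=C_{T(u)}(u)+\sum_{j\in S\setminus T(u)}v_j(u).$$
\end{lemma}

\begin{proof}
Being the minimizer of smallest norm of a convex function $g$ is a local property. Indeed, by convexity of $g$ and of the norm, it is enough that $g(u')\geq g(u)$ for all $u'$ near $u$, with $\|u'\|\geq\|u\|$ in case of equality.

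For $j\notin T(u)$, the function $f_j$ is affine near $u$, with gradient $v_j(u)$. Set $y=x-\sum_{j\in S\setminus T(u)}v_j(u)$. Then $g_{S,x}-g_{T(u),y}$ is constant near $u$. Hence $x\in C_S(u)$ if and only if $y\in C_{T(u)}(u)$.
\end{proof}

\begin{lemma}\label{L:generic}
For heights $\omega$ outside a finite union of hyperplanes, the following statements hold.
\begin{enumerate}
\item We have $\#T(u)\leq d$ for all $u\in\R^d$.
\item The set $\calU$ of points $u$ such that $C_S(u)\neq\emptyset$ for some $S$ is finite.
\item If $C_S(u)\neq\emptyset$, then $T(u)\subset S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two distinct points $v,v'\in F_i(u)$ give an equation
\begin{equation}\label{E:tie}
\langle u,v-v'\rangle=\omega_i(v)-\omega_i(v').
\end{equation}
Suppose that such equations hold at the same point $u$ for $d+1$ different indices $i$. A linear dependence between the $d+1$ vectors $v-v'$ then yields a nontrivial linear equation on $\omega$. There are finitely many choices of indices and pairs. We fix one dependence for each choice and exclude the resulting hyperplanes. This gives (1).

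Let $x\in C_S(u)$. Let $L$ be the affine space defined by the equations \eqref{E:tie} for all $i\in S$ and $v,v'\in F_i(u)$. If $u'\in L$ is close to $u$, then $F_i(u')=F_i(u)$ for all $i\in S$, so that $u'$ also minimizes $g_{S,x}$. Thus $u$ is a local minimum of the norm on $L$, which means that it is the orthogonal projection of the origin on $L$.

Choose a subsystem defining $L$ whose vectors $v-v'$ are linearly independent. We obtain $u=\Phi(\omega)$, where $\Phi$ is a linear map which depends only on the chosen pairs and involves only the heights $\omega_i$ with $i\in S$. For the empty subsystem, $\Phi=0$. There are finitely many such maps, which proves (2).

Finally, if some $j\notin S$ belongs to $T(u)$, then
$$\langle\Phi(\omega),v-v'\rangle=\omega_j(v)-\omega_j(v')$$
for distinct points $v,v'\in V_j$. This linear equation on $\omega$ is nontrivial, since its left member does not involve $\omega_j$. Excluding these finitely many hyperplanes gives (3).
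\end{proof}

From now on we fix heights as in Lemma~\ref{L:generic}, and we write $C(u)=C_{T(u)}(u)$ for $u\in\calU$.

\begin{prop}\label{P:decomposition}
The sets $C(u)$ are bounded Borel sets, and for every $S\subset[m]$ we have a disjoint union
\begin{equation}\label{E:decomposition}
Q_S=\bigsqcup_{u\in\calU,\ T(u)\subset S}\Big(C(u)+\sum_{j\in S\setminus T(u)}v_j(u)\Big).
\end{equation}
The origin is the only point of $\calU$ with empty type, and $C(0)=\{0\}$.
\end{prop}

\begin{proof}
The sets $C_S(u)$ with $u\in\calU$ partition $Q_S$. They are empty unless $T(u)\subset S$, and Lemma~\ref{L:translate} describes the remaining ones. This proves \eqref{E:decomposition}.

For $u\in\calU$, the set $C_S(u)$ is obtained from the polytope $\partial f_S(u)$ by removing the polytopes $\partial f_S(u')$ with $u'\in\calU$ and $\|u'\|<\|u\|$. It is therefore bounded and Borel.

Finally, $C_\emptyset(0)=\{0\}$, while $C_\emptyset(u)=\emptyset$ for $u\neq0$. Thus $0\in\calU$, and $T(0)=\emptyset$ by Lemma~\ref{L:generic}. If $u\in\calU$ has empty type, then $C_\emptyset(u)\neq\emptyset$ by Lemma~\ref{L:translate}, so that $u=0$.
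\end{proof}

\begin{ex}
Take $V_1=\{0,2\}$ and $V_2=\{0,1\}$ in $\R$, with $f_1(u)=\max(0,2u-2)$ and $f_2(u)=\max(0,u-2)$. Then $\calU=\{0,1,2\}$. The cell $C(1)=(0,2]$ has type $\{1\}$, and $v_2(1)=0$. The cell $C(2)=(0,1]$ has type $\{2\}$, and $v_1(2)=2$. We get $Q_1=\{0\}\sqcup(0,2]$, $Q_2=\{0\}\sqcup(0,1]$ and $Q_1+Q_2=\{0\}\sqcup(0,2]\sqcup(2,3]$.
\end{ex}

Now let $A_1,\ldots,A_m$ be compact sets such that $V_i\subset A_i$. For $u\in\calU\setminus\{0\}$ and $x\in C(u)$, define
$$\calW(u,x)=\Big\{S\supset T(u):\ x+\sum_{j\in S\setminus T(u)}v_j(u)\in A_S\Big\}.$$

\begin{lemma}\label{L:veto}
The pair $(T(u),\calW(u,x))$ is a veto pair with $\#T(u)\leq d$.
\end{lemma}

\begin{proof}
Let $S\in\calW(u,x)$ and $j\notin S$. Then $j\notin T(u)$, and $v_j(u)\in A_j$ shows that $S\cup\{j\}\in\calW(u,x)$. Thus $\calW(u,x)$ is an up-set. The type $T(u)$ is nonempty by Proposition~\ref{P:decomposition}, and it has at most $d$ elements by Lemma~\ref{L:generic}.
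\end{proof}

\section{Linear inequalities}\label{S:linear}

We first show that every veto pair is a limit of configurations of sets. We use one obstruction for each set outside $\calW$, a device familiar from secret sharing~\cite{ISN}.

\begin{prop}\label{P:realize}
Let $(T,\calW)$ be a veto pair with $\#T\leq d$, and let $\varepsilon>0$. For suitable arbitrarily large $R$, there are finite sets $A_i\subset\Z^d$ and compact sets $A'_i\subset\R^d$ such that, for all nonempty $S\subset[m]$,
\begin{enumerate}
\item $R^{-d}\#A_S$ and $R^{-d}|A'_S|$ are within $\varepsilon$ of $\ind_\calW(S)$,
\item $R^{-d}\#(\Z^d\cap\conv A_S)$ and $R^{-d}|\conv A'_S|$ are within $\varepsilon$ of $1$ if $T\subset S$, and within $\varepsilon$ of $0$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $1\in T$. Choose distinct primes $p_L>2/\varepsilon$, one for each subset $L$ of $[m]$ which does not belong to $\calW$. Let $N$ be their product, and let $N_i$ be the product of those $p_L$ for which $i\in L$. For nonempty $S$, we have
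$$n_S:=\gcd(N_i:i\in S)=\prod_{L\notin\calW,\ L\supset S}p_L.$$
Since $\calW$ is an up-set, $n_S=1$ if $S\in\calW$. Otherwise $n_S\geq p_S>2/\varepsilon$.

For a large multiple $R$ of $N$, put
$$B_1=N_1\Z\cap[0,R],\qquad B_i=N_i\Z\cap[0,N]\quad(i\neq1).$$
If $1\notin S$, then $B_S\subset[0,mN]$. If $1\in S$, then
\begin{equation}\label{E:sandwich}
n_S\Z\cap[mN,R]\ \subset\ B_S\ \subset\ n_S\Z\cap[0,R+mN].
\end{equation}
Only the first inclusion needs a proof. By B\'ezout's identity, a multiple $x$ of $n_S$ is congruent modulo $N_1$ to a sum $\sum_{i\in S\setminus\{1\}}b_i$ with $b_i\in N_i\Z$. Reducing the $b_i$ modulo $N$, we may take $b_i\in B_i$. If $mN\leq x\leq R$, then $x-\sum b_i\in B_1$, as required.

Since $\#T\leq d$, there is a map $c:\{2,\ldots,d\}\to T$ whose image contains $T\setminus\{1\}$. Let $D_i$ be the set of points $(x_2,\ldots,x_d)\in\{0,\ldots,R\}^{d-1}$ such that $x_k=0$ whenever $c(k)\neq i$. Define $A_i=B_i\times D_i$ and
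$$A'_1=(B_1+[0,1])\times\conv D_1,\qquad A'_i=B_i\times\conv D_i\quad(i\neq1).$$
For $d=1$ the second factors are omitted.

Suppose that $T\subset S$. Then $D_S=\{0,\ldots,R\}^{d-1}$. By \eqref{E:sandwich}, the two quantities in (1) tend to $1/n_S$ as $R\to\infty$, and those in (2) tend to $1$.

Suppose that $T\not\subset S$, so that $S\notin\calW$. Either $1\notin S$ and the first coordinate is bounded independently of $R$, or another coordinate vanishes identically on the sums. In both cases all four quantities are $O(1/R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply (1) or (2) to the sets of Proposition~\ref{P:realize}, divide by $R^d$, and let $R\to\infty$ and $\varepsilon\to0$. This gives (3).

Conversely, assume (3). Choose finite nonempty sets $V_i\subset A_i$ and use the notation of Section~\ref{S:mixed}. By Lemma~\ref{L:veto},
$$h(u,x):=\sum_{S\in\calW(u,x)}\alpha_S+\sum_{S\supset T(u)}\beta_S\geq0$$
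for all $u\in\calU\setminus\{0\}$ and $x\in C(u)$. We compute the volumes of $A_S\cap Q_S$ and $Q_S$ by means of \eqref{E:decomposition}. The cell $C(0)$ has volume zero, and we obtain
$$\sum_S\alpha_S|A_S\cap Q_S|+\sum_S\beta_S|Q_S|=\sum_{u\in\calU\setminus\{0\}}\int_{C(u)}h(u,x)\,dx\geq0.$$
Let $V_i$ tend to $A_i$ in the Hausdorff metric. Then $|Q_S|\to|P_S|$, by continuity of the volume on compact convex sets. Moreover,
$$0\leq|A_S|-|A_S\cap Q_S|\leq|P_S|-|Q_S|.$$
Passing to the limit proves (1).

For (2), take $V_i=A_i\subset\Z^d$, so that $A_S\subset Q_S=P_S$. All translations in \eqref{E:decomposition} preserve $\Z^d$. The cell $C(0)$ contributes the single point $\sum_{j\in S}v_j(0)$, which belongs to $A_S$. Hence the left member of (2) is equal to
$$\sum_{u\in\calU\setminus\{0\}}\ \sum_{x\in C(u)\cap\Z^d}h(u,x),$$
which is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:matching} and~\ref{T:hull}]
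Take $\beta=0$ in Theorem~\ref{T:main}. Every veto game comes from a veto pair with $\#T=1$. Thus a linear form is nonnegative on $\Lambda_d(m)$ if and only if it is nonnegative on $\Pi(m)$. Theorem~\ref{T:matching} now follows from Lemma~\ref{L:Hall}.

The closed convex hull of $\Lambda_d(m)$ and the finitely generated cone $\Pi(m)$ are closed convex cones with the same dual. They therefore coincide, and Proposition~\ref{P:FSA} completes the proof of Theorem~\ref{T:hull}.
\end{proof}

We close this section with some applications of the criterion. In two of them the sets are indexed from $0$.

\begin{ex}[Supermodularity]
For compact sets $A_0,\ldots,A_k\subset\R^d$, we have
$$\sum_{j=1}^k|A_0+A_j|\leq|A_0+\cdots+A_k|+(k-1)\,|\conv A_0|.$$
Indeed, let $s$ be the number of pairs $\{0,j\}$ in $\calW$. If $s\geq1$, the whole index set belongs to $\calW$. If $s\geq2$, we also have $T=\{0\}$, and condition (3) reads $s\leq k$. The case $k=2$ was proved on the line in~\cite{FMMZ}. For convex $A_0$ it is the inequality conjectured in all dimensions in~\cite[Section~3.3]{FMZ}.
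\end{ex}

\begin{ex}[Volume deficits]
Put $\delta_S=|P_S|-|A_S|$. If $m>d$, then
$$(m-d)\,\delta_{[m]}\leq\sum_{i=1}^m\delta_{[m]\setminus\{i\}},$$
and the constant $m-d$ is optimal. Indeed, on a veto pair all deficits are nonnegative, and $\delta_{[m]}$ vanishes unless $\calW=\emptyset$. In that case $\delta_{[m]}=1$ and the right member is $m-\#T$.
\end{ex}

\begin{ex}[Iterated increments]
For $0\in B$, write $\Delta_B(X)=(X+B)\setminus X$. Fradelizi, Madiman and Zvavitch~\cite[Section~3.3]{FMZ} asked whether
$$|\Delta_{A_1}\cdots\Delta_{A_k}(A_0)|\geq\sum_{I\subset[k]}(-1)^{k-\#I}|A_0+A_I|$$
for all compact sets with $0\in A_1\cap\cdots\cap A_k$, and they proved it for $k=2$. The answer is negative for every $k\geq4$, in every dimension. The left member is at most $|A_0+A_{[k]}|$. By translation invariance, a positive answer would therefore give a linear inequality for all compact sets. On the up-set $\{\{0\}\cup I:\#I\geq k-2\}$ this inequality reads $1\geq1-k+\binom k2$, which is false.
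\end{ex}

\begin{ex}[Discrete mixed volumes]
For lattice polytopes, the criterion recovers Bihan's inequality $\sum_{S\subset[m]}(-1)^{m-\#S}\#(P_S\cap\Z^d)\geq0$ from~\cite{Bi}. Indeed, $\sum_{S\supset T}(-1)^{m-\#S}$ is always $0$ or $1$. The analogous inequality for the numbers $\#A_S$, stated in Theorem~1.2(1) of the arXiv version of~\cite{Bi}, does not satisfy condition (3) for $m=3$. Explicitly, for $A_1=\{0,2\}$ and $A_2=A_3=\{0,1\}$ the alternating sum is $5-11+6-1=-1$.
\end{ex}

\section{Polynomial inequalities}\label{S:poly}

The obstruction to an algebraic description of $\Lambda_d(m)$ is that volumes can detect integers. We use Ruzsa's covering lemma~\cite{Ru} in the following form.

\begin{lemma}\label{L:cover}
Let $B,U\subset\R^d$ be compact sets with $|U|>0$. There is a finite set $X\subset B$ such that $\#X\leq\lfloor|B+U|/|U|\rfloor$ and $B\subset X+U-U$.
\end{lemma}

\begin{proof}
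Take $X\subset B$ maximal such that the sets $b+U$, $b\in X$, are pairwise disjoint.
\end{proof}

For compact sets $B,U,U',V\subset\R^d$, where $U,U',V$ have positive volume, define
$$\xi=\frac{|B+U|}{|U|},\qquad
\theta=\xi-\frac{|B+V|}{|V|}+2\,\xi\,\frac{|U+U'|}{|U'|}\cdot\frac{|V+U+U'|-|V|}{|V|}.$$
Both are rational functions of degree zero in the volumes of the partial sums. Their denominators are monomials in $|U|$, $|U'|$ and $|V|$.

\begin{prop}\label{P:floor}
We have $\xi\geq1$ and $0\leq\xi-\lfloor\xi\rfloor\leq\theta$.
\end{prop}

\begin{proof}
Only the last inequality needs a proof. Put $\eta=|V+U+U'|-|V|$. The function $z\mapsto|U\cap(z-U')|$ vanishes outside $U+U'$ and has integral $|U||U'|$. Hence there is a point $z$ such that $W=U\cap(z-U')$ satisfies
$$|W|\geq\frac{|U||U'|}{|U+U'|},\qquad W-W\subset U+U'-z.$$
Applying Lemma~\ref{L:cover} with $U$ and with $W$, we get finite sets $X,Y\subset B$ such that $B\subset X+U-U$, $B\subset Y+W-W$, and
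$$\#X\leq\lfloor\xi\rfloor,\qquad \#Y\leq\frac{|B+U|}{|W|}\leq\xi\,\frac{|U+U'|}{|U'|}.$$
The set $V+W-W$ contains $V$ and has volume at most $|V|+\eta$. Thus
$$|B+V|\leq|Y+V|+\eta\,\#Y.$$
Every $y\in Y$ can be written $y=b+a-a'$ with $b\in X$ and $a,a'\in U$. Then
$$|(y+V)\setminus(b+V)|=|(a+V)\setminus(a'+V)|\leq|U+V|-|V|\leq\eta.$$
It follows that $|Y+V|\leq\#X\cdot|V|+\eta\,\#Y$. Altogether,
$$|B+V|\leq\lfloor\xi\rfloor\,|V|+2\,\eta\,\xi\,\frac{|U+U'|}{|U'|},$$
and it remains to divide by $|V|$.
\end{proof}

\begin{ex}\label{X:integers}
Let $n\geq1$ be an integer, $e_1$ the first basis vector, and $0<\varepsilon<1$. Take
$$B=\{3e_1,6e_1,\ldots,3ne_1\},\qquad V=[0,1]^d,\qquad U=U'=\varepsilon V.$$
Then $\xi=|B+V|=n$, and $\theta=2^{d+1}n\big((1+2\varepsilon)^d-1\big)$ tends to $0$ with $\varepsilon$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{T:poly}(1)]
The region is semialgebraic for $m=1$, and also for $m=2$ by~\cite[Observation~2]{BM}. We shall use the Tarski--Seidenberg theorem, together with the fact that the set of positive integers is not semialgebraic.

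Assume that $\Lambda_d(m)$ is semialgebraic for some $m\geq3$. Then so is the set $\Sigma$ of triples $(\varepsilon,x,y)$ with $\varepsilon>0$ for which there are compact sets $B,U,V$ satisfying
$$|V|=1,\qquad |U|=\varepsilon^d,\qquad |U+V|=(1+\varepsilon)^d,$$
$$|B+U|=x\varepsilon^d,\qquad |B+V|=y.$$
Two compact sets of positive volume which give equality in the Brunn--Minkowski inequality are homothetic convex bodies~\cite[\S8]{BZ}. After translations, we may thus assume that $V$ is convex with centroid at the origin and that $U=\varepsilon V$. By Minkowski's classical inclusion $-V\subset dV$, the set $V+U-U$ is contained in $(1+(d+1)\varepsilon)V$. Lemma~\ref{L:cover} then gives
$$y\leq\lfloor x\rfloor\,\big(1+(d+1)\varepsilon\big)^d.$$
The floor function is upper semicontinuous. Hence, if $(0,x,x)$ belongs to the closure of $\Sigma$, then $1\leq x\leq\lfloor x\rfloor$, so that $x$ is a positive integer. Every positive integer occurs, by Example~\ref{X:integers}. The positive integers would therefore form a semialgebraic set, which is absurd.

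Now let $m\geq4$, and take the first four sets to be $B,U,U',V$. Let $\Sigma'$ be the image under $(\xi,\theta)$ of the part of $\overline{\Lambda_d(m)}$ where $|U||U'||V|>0$. By Proposition~\ref{P:floor} and continuity, the distance from $\xi$ to the set of positive integers is at most $\theta$ on $\overline{\Sigma'}$. Together with Example~\ref{X:integers}, this shows that $(x,0)\in\overline{\Sigma'}$ if and only if $x$ is a positive integer. Thus $\overline{\Lambda_d(m)}$ is not semialgebraic.
\end{proof}

For the second part we use Matiyasevich's nine unknowns theorem, see~\cite{Jo}. It states that no algorithm decides whether a polynomial $F\in\Z[x_1,\ldots,x_9]$ has a zero in positive integers. Reductions from Hilbert's tenth problem to the validity of inequalities were used for homomorphism numbers and densities in~\cite{IR,HN}, and we follow the same pattern. The geometric input is Proposition~\ref{P:floor}.

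\begin{proof}[Proof of Theorem~\ref{T:poly}(2)]
It is enough to treat $m=12$. Call the sets $U,U',V,B_1,\ldots,B_9$, and let $\xi_k,\theta_k$ be the quantities attached to $(B_k,U,U',V)$. Write $\xi=(\xi_1,\ldots,\xi_9)$.

Let $F\in\Z[x_1,\ldots,x_9]$. In each partial derivative of $F^2$, replace the coefficients with their absolute values, and let $L$ be the sum of the nine resulting polynomials. Define
$$G=F(\xi)^2+L(\xi)\,(\theta_1+\cdots+\theta_9)-1.$$
For a computable integer $N$, the expression $H=(|U||U'||V|)^N\,G$ is a homogeneous integer polynomial in the volumes of the partial sums, and is divisible by $|U||U'||V|$. We claim that $H\geq0$ on $\Lambda_d(12)$ if and only if $F$ has no zero in positive integers.

Suppose that $F$ has no such zero. If $|U||U'||V|=0$, then $H=0$. Otherwise $z=(\lfloor\xi_1\rfloor,\ldots,\lfloor\xi_9\rfloor)$ is a vector of positive integers. On the segment $[z,\xi]$, all partial derivatives of $F^2$ are bounded in absolute value by $L(\xi)$. The mean value theorem and Proposition~\ref{P:floor} yield
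$$1\leq F(z)^2\leq F(\xi)^2+L(\xi)\sum_k(\xi_k-z_k)\leq G+1.$$
Hence $H\geq0$.

Suppose that $F(n_1,\ldots,n_9)=0$ for some positive integers $n_k$. Choose $U,U',V$ as in Example~\ref{X:integers}, and let $B_k$ be the set $B$ of that example with $n=n_k$. Then $G\to-1$ as $\varepsilon\to0$, so that $H<0$ for small $\varepsilon$.

This proves the claim. An algorithm as in the statement would thus contradict the nine unknowns theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} P.~Balister and B.~Bollob\'as, \emph{Projections, entropy and sumsets}, Combinatorica 32 (2012), 125--141.

\bibitem{BM} F.~Barthe and M.~Madiman, \emph{Volumes of subset Minkowski sums and the Lyusternik region}, Discrete Comput. Geom. 71 (2024); arXiv:2112.06518.

\bibitem{BS} M.~Beck and F.~Sottile, \emph{Irrational proofs for three theorems of Stanley}, European J. Combin. 28 (2007), 403--409.

\bibitem{Bi} F.~Bihan, \emph{Irrational mixed decomposition and sharp fewnomial bounds for tropical polynomial systems}, arXiv:1410.7905 (2014).

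\bibitem{BMW} S.~Bobkov, M.~Madiman and L.~Wang, \emph{Fractional generalizations of Young and Brunn--Minkowski inequalities}, Contemp. Math. 545, Amer. Math. Soc., 2011, 35--53.

\bibitem{BZ} Yu.~D.~Burago and V.~A.~Zalgaller, \emph{Geometric Inequalities}, Springer, 1988.

\bibitem{FLZ} M.~Fradelizi, Z.~L\'angi and A.~Zvavitch, \emph{Volume of the Minkowski sums of star-shaped sets}, Proc. Amer. Math. Soc. Ser. B 9 (2022), 358--372.

\bibitem{FMMZ} M.~Fradelizi, M.~Madiman, A.~Marsiglietti and A.~Zvavitch, \emph{The convexification effect of Minkowski summation}, EMS Surv. Math. Sci. 5 (2018), 1--64.

\bibitem{FMZ} M.~Fradelizi, M.~Madiman and A.~Zvavitch, \emph{Sumset estimates in convex geometry}, arXiv:2206.01565 (2022).

\bibitem{GMR} K.~Gyarmati, M.~Matolcsi and I.~Z.~Ruzsa, \emph{A superadditivity and submultiplicativity property for cardinalities of sumsets}, Combinatorica 30 (2010), 163--174.

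\bibitem{HN} H.~Hatami and S.~Norine, \emph{Undecidability of linear inequalities in graph homomorphism densities}, J. Amer. Math. Soc. 24 (2011), 547--565.

\bibitem{HS} B.~Huber and B.~Sturmfels, \emph{A polyhedral method for solving sparse polynomial systems}, Math. Comp. 64 (1995), 1541--1555.

\bibitem{IR} Y.~E.~Ioannidis and R.~Ramakrishnan, \emph{Containment of conjunctive queries: beyond relations as sets}, ACM Trans. Database Syst. 20 (1995), 288--324.

\bibitem{ISN} M.~Ito, A.~Saito and T.~Nishizeki, \emph{Secret sharing scheme realizing general access structure}, Electron. Comm. Japan Part III 72 (1989), 56--64.

\bibitem{JS} K.~Jochemko and R.~Sanyal, \emph{Combinatorial mixed valuations}, Adv. Math. 319 (2017), 630--652.

\bibitem{Jo} J.~P.~Jones, \emph{Universal Diophantine equation}, J. Symbolic Logic 47 (1982), 549--571.

\bibitem{Me} M.~Meyer, \emph{Equality conditions for the fractional superadditive volume inequalities}, arXiv:2307.07097 (2023).

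\bibitem{NR} H.~Norde and H.~Reijnierse, \emph{A dual description of the class of games with a population monotonic allocation scheme}, Games Econom. Behav. 41 (2002), 322--343.

\bibitem{Ru} I.~Z.~Ruzsa, \emph{An analog of Freiman's theorem in groups}, Ast\'erisque 258 (1999), 323--326.

\bibitem{Sp} Y.~Sprumont, \emph{Population monotonic allocation schemes for cooperative games with transferable utility}, Games Econom. Behav. 2 (1990), 378--394.

\end{thebibliography}
\end{document}
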